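\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\gL}{\Gamma\mathrm{L}}
\newcommand{\sL}{\Sigma\mathrm{L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PgL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PsL}{\mathrm{P}\Sigma\mathrm{L}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spl}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\M}[1]{\mathrm{M}_{#1}}
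\newcommand{\alt}{\mathcal A}
\newcommand{\sym}{\mathcal S}
\newcommand{\FFF}{\mathbb F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\po}{\overline{\ord}}

\begin{document}
\title{Primitive Groups with a Cyclic Two-Orbits Subgroup:\\
A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\"uller's classification of the finite primitive
permutation groups which contain an element with exactly two cycles. One
elementary lemma about eigenvalues provides the order estimates for all
classical groups. The affine groups are handled without the classifications
of transitive linear groups and of rank $3$ collineation groups. No machine
computation is needed beyond published tables.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of M\"uller's
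classification \cite[Theorem 3.3]{M} of the primitive groups with a cyclic
two-orbits subgroup. The full list is stated in Section~\ref{S:Result}.
M\"uller derives from it the monodromy groups of Siegel functions and
refinements of Hilbert's irreducibility theorem. We treat the classification
itself and do not revisit these applications.

An element with two cycles on $n$ points has order at least $n/2$. The
largest part of M\"uller's proof shows that simple groups rarely have
automorphisms of such large order. What is needed is the following.

\begin{Theorem}\label{T:Bound}
Let $S$ be a finite non-abelian simple group, not isomorphic to an
alternating group, a group $\PSL_d(q)$, a Mathieu group, $\Spl_6(2)$ or
$\PSU_3(5)$. Then every automorphism of $S$ has order less than half the
index of any proper subgroup of $S$.
\end{Theorem}

This is implicit in \cite{M}, and \cite{GMPS1} contains a sharper result.
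Both papers decompose the natural module of a classical group into orthogonal
summands, analyse the summands type by type, and use Lang's theorem for field
automorphisms. Our main observation is that none of this is necessary. A form
or a field automorphism imposes a symmetry on the eigenvalues of a matrix,
and this symmetry alone bounds the order of the matrix
(Lemma~\ref{L:Eigen}). The resulting estimates are cruder than the known ones,
but they suffice.

There are two further simplifications. In the affine case, a short geometric
argument replaces the theorems of Perin and Huppert, and McLaughlin's theorem
on transvections replaces the Hering--Liebeck list. For the small simple
groups, the equation $\ord(\sigma)=\lcm(k,n-k)$ reduces the inspection of
permutation characters to a glance at element orders.

The overall plan remains M\"uller's. We go through the O'Nan--Scott types and
compare element orders with minimal degrees, so the proof still depends on
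the classification of the finite simple groups. No result of \cite{M} and no
order estimate of \cite{GMPS1} is assumed.

\section{Permutation Groups -- Notation and Quoted Results}

We write $C_n$, $\alt_n$, $\sym_n$ for the cyclic, alternating and symmetric
groups, and $p$ is always a prime. A \emph{Singer cycle} is a linear map
which permutes the non-zero vectors transitively. Put
$\pi_d(q)=(q^d-1)/(q-1)$. For a non-abelian simple group $S$, let $o(S)$ be
the largest order of an element of $\Aut(S)$, and $\mu(S)$ the least index of
a proper subgroup. An almost simple group acts \emph{naturally} if, under
some isomorphism, it lies between $\alt_m$ and $\sym_m$ on $m$ points, or
between $\PSL_d(q)$ and $\PgL_d(q)$ on the $\pi_d(q)$ projective points. Data
on individual simple groups are taken from the atlas \cite{ATLAS}.

\subsection{The Aschbacher--O'Nan--Scott Theorem}

By \cite{LPS}, a primitive group $A$ of degree $n$ has one of the following
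actions.
\begin{description}
\item[Affine.] $A=V\rtimes H$ acts on $V=\FFF_p^m$, with $H\le\GL_m(p)$
irreducible.
\item[Almost simple.] $S\le A\le\Aut(S)$ with $S$ non-abelian simple.
\item[Diagonal.] $n=\abs S^{t-1}$ with $S$ non-abelian simple and $t\ge2$,
and $A$ is isomorphic to a subgroup of
$S^t.(\Out(S)\times\sym_t)\le\Aut(S)\wr\sym_t$.
\item[Product.] $A\le U\wr\sym_t$ acts on $\Delta^t$, where $t\ge2$ and $U$
is almost simple or diagonal on $\Delta$. In particular $\abs\Delta\ge5$. If
$U$ is almost simple with socle $S$, then $S^t\le A$.
\end{description}
The groups with a non-abelian regular normal subgroup are included in the
diagonal and product cases.

\subsection{Linear Groups}

\begin{Theorem}\label{T:Lin}
Let $H\le\GL_m(p)$.
\begin{itemize}
\item[(a)] {\rm(Kantor \cite{K})} If $H$ contains a Singer cycle, then
$\GL_{m/t}(p^t)\le H\le\gL_{m/t}(p^t)$ for some $t\mid m$.
\item[(b)] {\rm(Cameron, Kantor \cite[Theorem I]{CK})} If $m\ge3$ and $H$ is
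doubly transitive on the projective points, then $H\ge\SL_m(p)$ or
$H=\alt_7<\GL_4(2)$.
\item[(c)] {\rm(McLaughlin \cite{McL})} Let $p=2$, and let $H\ne\GL_m(2)$ be
irreducible and generated by transvections. Then $H$ preserves a
non-degenerate alternating form. If $m=4$, then $H$ is $\Spl_4(2)\cong\sym_6$
or $\mathrm O_4^-(2)\cong\sym_5$.
\item[(d)] {\rm(Dickson, see \cite[II.8.27]{H})} Let $m=2$ and $H$ be
irreducible. Then $H\ge\SL_2(p)$, or $p\nmid\abs H$ and the image of $H$ in
$\PGL_2(p)$ is cyclic, dihedral, $\alt_4$, $\sym_4$ or $\alt_5$.
\item[(e)] {\rm(Primitive groups of degrees $8$ and $16$, see \cite{Sims})}
The irreducible subgroups of $\GL_3(2)$ are $C_7$, $\gL_1(8)$ and $\GL_3(2)$.
Those of $\GL_4(2)$ fall into $20$ classes. Nine have no element of order
$4$, namely $C_5$, $C_5\rtimes C_2$, $C_{15}$, $C_{15}\rtimes C_2$,
$C_3\times\sym_3$, $\sym_3\times\sym_3$, $\GL_2(4)$ and two groups $\alt_5$.
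The other eleven are listed in {\rm I(e)(iv)--(vi)} of Theorem~\ref{T:Main}.
\end{itemize}
\end{Theorem}

\subsection{Subgroups of Small Index}

\begin{Theorem}\label{T:Index}\quad
\begin{itemize}
\item[(a)] {\rm(Minimal degrees, see \cite[Theorem 5.2.2]{KL} and the
corrected compilation in \cite[Section 3]{GMPS1})} The lower bounds for
$\mu(S)$ in Tables~\ref{Tb:Cl} and~\ref{Tb:Ex} hold.
\item[(b)] {\rm(\cite[Theorem 5.2A]{DM})} For $m\ge9$, a proper subgroup of
$\alt_m$ of index less than $\frac12\binom m{\fl{m/2}}$ has an orbit of
length strictly between $m/2$ and $m$.
\item[(c)] {\rm(\cite[Section 9]{TZ}, and \cite{ATLAS} for small groups)} Let
$S=\PSL_d(q)$ be simple and not isomorphic to $\alt_5$, $\alt_6$, $\alt_8$,
$\PSL_2(7)$ or $\PSL_2(11)$. A maximal subgroup of $S$ which fixes neither a
point nor a hyperplane has index $>2\pi_d(q)$. The index is $>4\pi_d(q)$ if
$d\ge3$ and $(d,q)\ne(3,4),(4,3)$.
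\item[(d)] {\rm(Lev \cite{Lev})} Every non-abelian simple group satisfies
$\mu(S)^2\le\abs S$.
\end{itemize}
\end{Theorem}

\section{Elements with Two Cycles}

\subsection{Previous Results}

The primitive groups containing a full cycle were determined by Feit
\cite{Feit}. M\"uller \cite{M} settled the case of two cycles, using Feit's
list and his own earlier result on cycles of coprime lengths. Neither is
needed below. Guest, Morris, Praeger and Spiga \cite{GMPS3} later treated
elements with up to four cycles, by means of \cite{GMPS1}, \cite{GMPS2} and
computer calculations.

Several of our steps are shortened forms of steps in \cite{M}. These are
Lemmas~\ref{L:Aff}, \ref{L:PSL} and~\ref{L:Nat}, the count of cycles in
product action, the argument for $\alt_m$ acting on subsets, and the estimate
for the exceptional groups. Part (a) of Lemma~\ref{L:Eigen} is well known.
The trace argument in Lemma~\ref{L:kp} goes back to Baer \cite{Baer}.

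\subsection{Classification Result}\label{S:Result}

\begin{Theorem}[M\"uller]\label{T:Main}
Let $A$ be a primitive group of degree $n$ with point stabilizer $A_1$.
Suppose that $\sigma\in A$ has exactly two cycles, of lengths $k\le n-k$.
Then one of the following holds.
\begin{itemize}
\item[\rm I.] (Affine action) $n=p^m$, $A_1\le\GL_m(p)$, and one of:
\begin{itemize}
\item[\rm(a)] $k=1$ and $\GL_{m/t}(p^t)\le A_1\le\gL_{m/t}(p^t)$ with
$t\mid m$;
\item[\rm(b)] $k=p$ and $A_1=\GL_m(p)$;
\item[\rm(c)] $m=2$, $k=p>2$, and $A_1$ is the full monomial group;
\item[\rm(d)] $p=2$, $k=4$ and $A_1=\GL_m(2)$;
\item[\rm(e)] one of the sporadic cases
\begin{itemize}
\item[\rm(i)] $n=4$, $k=2$, $A_1=\GL_1(4)$;
\item[\rm(ii)] $n=8$, $k=2$, $A_1=\gL_1(8)$;
\item[\rm(iii)] $n=9$, $k=3$, $A_1=\gL_1(9)$;
\item[\rm(iv)] $n=16$, $k=8$, and $A_1$ has index $3$ in $\gL_1(16)$ or is
one of $\gL_1(16)$, $(C_3\times C_3)\rtimes C_4$, $\sL_2(4)$, $\gL_2(4)$,
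$\alt_6$, $\GL_4(2)$;
\item[\rm(v)] $n=16$, $k\in\{4,8\}$,
$A_1\in\{\sym_3\wr C_2,\sym_5,\sym_6\}$;
\item[\rm(vi)] $n=16$, $k\in\{2,8\}$, $A_1=\alt_7$;
\item[\rm(vii)] $n=25$, $k=5$, and $A_1$ has index $5$ in $\GL_2(5)$.
\end{itemize}
\end{itemize}
\item[\rm II.] (Product action) $A=U\wr C_2$ and $A_1=U_1\wr C_2$, with one
of:
\begin{itemize}
\item[\rm(a)] $n=r^2$, $r\ge5$, $k=ra$ with $\gcd(r,a)=1$, $U=\sym_r$,
$U_1=\sym_{r-1}$;
\item[\rm(b)] $n=(p+1)^2$, $p\ge5$, $k=p+1$, $U=\PGL_2(p)$, $U_1=\AGL_1(p)$.
\end{itemize}
\item[\rm III.] (Almost simple action) One of:
\begin{itemize}
\item[\rm(a)] $n\ge5$ and $\alt_n\le A\le\sym_n$;
\item[\rm(b)] $n=10$, $k=5$, and $\alt_5\le A\le\sym_5$ acts on $2$-subsets;
\item[\rm(c)] $n=p+1$, $k=1$, $\PSL_2(p)\le A\le\PGL_2(p)$;
\item[\rm(d)] $n=\pi_d(q)$, $k=n/2$, $\PSL_d(q)\le A\le\PgL_d(q)$, $q$ odd,
$d$ even;
\item[\rm(e)] $n=10$, $k=2$, $\M{10}\le A\le\PgL_2(9)$;
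\item[\rm(f)] $n=21$, $k=7$, $\PsL_3(4)\le A\le\PgL_3(4)$;
\item[\rm(g)] $n=12$, $k\in\{1,4\}$, $A=\M{11}$;
\item[\rm(h)] $n=12$, $k\in\{1,2,4,6\}$, $A=\M{12}$;
\item[\rm(i)] $n=22$, $k=11$, $\M{22}\le A\le\Aut(\M{22})$;
\item[\rm(j)] $n=24$, $k\in\{1,3,12\}$, $A=\M{24}$.
\end{itemize}
\end{itemize}
\end{Theorem}

The preprint \cite{M} has the misprint $n=19$ in III(e). It also allows
$r\le4$ in II(a); the primitive groups arising in this way are affine and
appear in part I.

From now on $A$, $\sigma$, $n$ and $k$ are as in the theorem, so
\begin{equation}\label{E:lcm}
\ord(\sigma)=\lcm(k,n-k)\ge n/2 .
\end{equation}
Sections~\ref{S:Prod} and~\ref{S:Diag} use results from
Sections~\ref{S:AS}--\ref{S:ProofIII}, which are independent of them.

\subsection{Affine Action}

Let $A=V\rtimes H$ with $V=\FFF_p^m$, and let $g\in H$ be the linear part of
$\sigma$.

\begin{Lemma}\label{L:Aff}
One of the following holds.
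\begin{itemize}
\item[(a)] $k=n/2$, $p=2$ and $m\le4$.
\item[(b)] $k=1$, and $g$ is a Singer cycle.
\item[(c)] $V=U\oplus W$ with $\abs U=k\in\{p,4\}$ and $\abs W>2$, and some
$s\in H$ is the identity on $U$ and a Singer cycle on $W$. If $k=4$, then $H$
contains a transvection.
\end{itemize}
\end{Lemma}

\begin{proof}
An affine map of $\FFF_p^r$ can be viewed as a linear map $x$ in dimension
$r+1$. If its order is $p^j>1$, then $x-1$ is nilpotent and
$(x-1)^{p^{j-1}}\ne0$, so
\begin{equation}\label{E:unip}
p^{j-1}\le r .
\end{equation}
If $k=n/2$, then $p=2$ and $\ord(\sigma)=2^{m-1}$, so \eqref{E:unip} gives
(a).

Let $k<n/2$. The fixed points of $\sigma^{n-k}$ form an affine subspace with
more than $n/2$ points, so $\sigma^{n-k}=1$ and $k\mid n-k$. Hence the short
cycle is the fixed point set of $\sigma^k$. After moving the origin it is a
subspace $U$, of dimension $r$ say. The map induced by $\sigma$ on $V/U$ is
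linear and transitive on the non-zero vectors. Thus $g$ is a Singer cycle on
$V/U$, and $r=0$ gives (b).

If $r>0$, then \eqref{E:unip}, applied to $U$, shows that $r=1$ or $p=r=2$.
Now $g$ is unipotent on $U$, and has no eigenvalue $1$ on $V/U$ because
$\abs{V/U}>2$. So $U$ has a $g$-invariant complement $W$, and $s=g^k$ is as
required. If $k=4$, then $\sigma$ is not a translation on $U$. So $g$ is a
transvection on $U$, and $g^{\abs W-1}$ is a transvection on $V$.
\end{proof}

The next three lemmas deal with case (c) and keep its notation.

\begin{Lemma}\label{L:m2}
If $k=p$ and $m=2$, then {\rm I(b)}, {\rm I(c)}, {\rm I(e)(iii)} or
{\rm I(e)(vii)} holds.
\end{Lemma}

\begin{proof}
Here $p>2$ and $s=\mathrm{diag}(1,\omega)$, where $\omega$ generates
$\FFF_p^*$. If $H\ge\SL_2(p)$, then $H=\GL_2(p)$. Otherwise $p\nmid\abs H$ by
Theorem~\ref{T:Lin}(d).

For $p=3$, the group $H$ lies in the semidihedral Sylow $2$-subgroup
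$\gL_1(9)$. It is non-abelian, as it does not fix $U$, and it contains the
non-central involution $s$. So it is $\gL_1(9)$ or the dihedral group of
order $8$, which is the monomial group.

For $p\ge5$, the image $\bar s$ of $s$ in $\bar H\le\PGL_2(p)$ has order
$p-1\ge4$. If $\bar H$ is cyclic or dihedral, then $\langle\bar s\rangle$ is
normal, so $H$ permutes $U$ and $W$. Otherwise $p=5$ and $\bar H=\sym_4$,
where $\langle\bar s\rangle$ has a normalizer of order $8$. In both cases
some element of $H$ interchanges $U$ and $W$. Together with $s$ it generates
the monomial group. So $H$ is the monomial group in the first case, and has
order $4\cdot24$ in the second.
\end{proof}

\begin{Lemma}\label{L:kp}
If $k=p$ and $m\ge3$, then {\rm I(b)}, {\rm I(e)(ii)} or {\rm I(e)(vi)}
holds.
\end{Lemma}

\begin{proof}
The element $s$ has three cycles on the projective points: the point $U$, the
$\pi_{m-1}(p)$ points of $W$, and the other $p^{m-1}-1$ points. Every
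$H$-orbit spans $V$. So if $H$ were intransitive, it would leave $U\cup W$
invariant, and hence $W$, the only hyperplane in this set. Thus $H$ is
transitive on points, and therefore also on hyperplanes. If $H$ is doubly
transitive, we are done by Theorem~\ref{T:Lin}(b), since $\det s$ generates
$\FFF_p^*$.

Otherwise the stabilizer of $U$ has the same orbits as $s$, and so fixes $W$.
Then $U^h\mapsto W^h$ defines a bijection $X\mapsto X'$ from points to
hyperplanes, with $X\not\le X'$. The relation $Y\le X'$ is one of the two
orbits of $H$ on ordered pairs of distinct points.

Suppose that this relation is symmetric. Its matrix $M$ has trace $0$ and
satisfies $M^2=p^{m-2}I+\pi_{m-2}(p)J$, where $J$ is the all-ones matrix. So
one eigenvalue of $M$ is $\pi_{m-1}(p)$, and the others are
$\pm p^{(m-2)/2}$. Taking the trace shows that $p^{m-2}$ divides
$\pi_{m-1}(p)^2$, which is false.

So the two orbits are converse to each other. They have the same size, whence
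$p=2$. For $u\ne0$ let $f_u$ be the linear form with kernel
$\langle u\rangle'$. Then $f_u(v)+f_v(u)=1$ for distinct non-zero $u,v$. Fix
such $u,v$. The linear form $f_u+f_v+f_{u+v}$ takes the value $1$ on each
vector outside $\langle u,v\rangle$. Hence $2^m-4\le2^{m-1}$, so $m=3$. As
$21$ divides $\abs H$, Theorem~\ref{T:Lin}(e) gives $H=\gL_1(8)$.
\end{proof}

\begin{Lemma}\label{L:k4}
If $k=4$, then {\rm I(d)} or {\rm I(e)(v)} holds.
\end{Lemma}

\begin{proof}
Here $p=2$ and $m\ge4$. The transvections in $H$ generate a normal subgroup
$N\ne1$, which fixes no non-zero vector. By Clifford's theorem,
$V=V_1\oplus\dots\oplus V_j$ with irreducible $N$-modules $V_i$ of dimension
$m/j\ge2$. A transvection acts non-trivially on exactly one $V_i$. So the
$V_i$ are pairwise non-isomorphic, and $H$ permutes them. Their union is not
contained in $U$, and therefore contains a cycle of $s$ of length
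$2^{m-2}-1$. If $j\ge2$, this gives
\[
2^{m-2}-1\le j(2^{m/j}-1)\le2(2^{m/2}-1).
\]
Then $m=4$, $N=\GL_2(2)\times\GL_2(2)$ and $H=\sym_3\wr C_2$.

Let $j=1$ and $H\ne\GL_m(2)$. By Theorem~\ref{T:Lin}(c), $N$ preserves a
non-degenerate alternating form. An irreducible group which contains a
transvection is absolutely irreducible. So the form is unique, and $H$
preserves it. Hence the eigenvalues of $s$ are closed under inversion, which
means that $2^{m-2}-1$ divides $2^i+1$ for some $i\le m-3$. This forces
$m=4$. Now $\sym_5\le N\le H\le\sym_6$, so $H$ is $\sym_5$ or $\sym_6$.
\end{proof}

\subsubsection{Proof of Part I of Theorem \ref{T:Main}}

If $k=1$, then Theorem~\ref{T:Lin}(a) gives I(a). Case (c) of
Lemma~\ref{L:Aff} has just been settled. There remains $k=n/2$ with $p=2$ and
$2\le m\le4$. For $m=2$ we have $H=\GL_1(4)$ or $\GL_2(2)$. In general
$\sigma^{\ord(g)}$ is a translation, so $\ord(g)$ is divisible by $2^{m-2}$.
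By Theorem~\ref{T:Lin}(e), we obtain I(d) for $m=3$, and I(e)(iv)--(vi) for
$m=4$.\qed

\subsection{Product Action}\label{S:Prod}

Let $A\le U\wr\sym_t$ act on $\Delta^t$, with $r=\abs\Delta\ge5$. Write
$\sigma=(\sigma_1,\dots,\sigma_t)\tau$.

\begin{Lemma}\label{L:Prod}
We have $\tau=1$ and $t=2$. Up to their order, $\sigma_1$ is an $r$-cycle,
and $\sigma_2$ has two cycles, whose lengths $a\le r-a$ are prime to $r$. In
particular $k=ra$.
\end{Lemma}

\begin{proof}
Suppose that $\tau$ has a cycle of length $j\ge2$. Then $\sigma$ induces on
$\Delta^j$ a permutation with at most two cycles. Up to conjugacy it has the
form $(x_1,\dots,x_j)\mapsto(x_2,\dots,x_j,x_1^h)$. If $h$ left a non-empty
proper subset of $\Delta$ invariant, then the number of coordinates in this
subset would be an invariant with $j+1\ge3$ values. So $h$ is an $r$-cycle,
and the permutation has order $jr$. This gives $r^j\le2jr$, contrary to
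$r\ge5$.

Thus $\tau=1$. Two cycles of lengths $b$ and $c$ yield $\gcd(b,c)$ cycles on
their cartesian product. Hence at most one $\sigma_i$ is an $r$-cycle, and at
most one is not. The claim follows.
\end{proof}

\subsubsection{Proof of Part II of Theorem \ref{T:Main}}

The group $U$ contains $\sigma_2$, so it is not diagonal by
Proposition~\ref{P:Diag}. Hence it appears in part III, with coprime cycle
lengths. As $\sigma_1$ and $\sigma_2$ have opposite parities, $U$ is not
simple. This leaves $U=\sym_r$, or $U=\PGL_2(p)$ with $a=1$. In both cases
the socle $S$ of $U$ is its subgroup of even permutations. So
$A/S^2\le C_2\wr C_2$, and $\sigma$ maps to an element of the base group with
exactly one non-trivial coordinate. Being primitive, $A$ interchanges the two
coordinates. Therefore $A=U\wr C_2$.\qed

\subsection{Diagonal Action}\label{S:Diag}

\begin{Proposition}\label{P:Diag}
A primitive group in diagonal action has no element with two cycles.
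\end{Proposition}

\begin{proof}
Put $o=o(S)$. We first note that $2o^2<\abs S$ unless $S=\alt_5$. For the
groups in Theorem~\ref{T:Bound} this follows from Theorem~\ref{T:Index}(d).
For the others, compare the group order with the value of $o$ in
Table~\ref{Tb:Small}, or with the bounds $3^{m/3}$ for $\alt_m$, $q+1$ for
$\PSL_2(q)$, and $2\pi_d(q)$ for $\PSL_d(q)$. These bounds are proved in
Section~\ref{S:Alt} and Proposition~\ref{P:Ord}.

An element of $\Aut(S)\wr\sym_t$ whose image in $\sym_t$ has cycle lengths
$t_i$ has order at most $\prod(t_io)\le o^t$. So \eqref{E:lcm} gives
$\abs S^{t-1}\le2o^t\le(2o^2)^{t-1}$. Hence $S=\alt_5$ and $o=6$, and then
$t=2$ and $\ord(\sigma)\ge30$. But if $\sigma$ interchanges the two factors,
its order is at most $12$. If it does not, it is a pair of elements of
$\sym_5$ of equal parity, and its order is at most $15$.
\end{proof}

\subsection{Almost Simple Action}\label{S:AS}

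Let $S\le A\le\Aut(S)$, and put $S_1=S\cap A_1$. Since $S$ is transitive, we
have $A=SA_1$, and \eqref{E:lcm} gives
\begin{equation}\label{E:basic}
\mu(S)\le[S:S_1]=n\le2\,o(S).
\end{equation}
We call $S$ \emph{small} if it occurs in Table~\ref{Tb:Small}.

\begin{Lemma}\label{L:Small}
If $S$ is small, then $A$ acts naturally, or one of {\rm III(b)},
{\rm III(g)--(j)} holds.
\end{Lemma}

\begin{proof}
Table~\ref{Tb:Small} lists, from the atlas, the degrees $n\le2o(S)$ of the
primitive actions which are not natural. It also gives a set containing the
element orders of the groups $A$ having such an action. The last column
consists of all $k\le n/2$ for which $\lcm(k,n-k)$ lies in this set. The only
entry not in the theorem is $k=6$ for $\M{11}$. It does not occur, because
$\sigma^3$ would have no fixed point, whereas the involutions of $\M{11}$ fix
four of the $12$ points.
\end{proof}

\subsection{Alternating Groups}\label{S:Alt}

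Let $S=\alt_m$ with $m\ge9$. Since $j\le3^{j/3}$ for all positive integers
$j$, we have $o(S)\le3^{m/3}$. Furthermore
$2\cdot3^{m/3}<\frac12\binom m{\fl{m/2}}$. For $m=9$ this reads $54<63$, and
the right side grows faster than the left. By \eqref{E:basic} and
Theorem~\ref{T:Index}(b), $S_1$ has an orbit of length $m-j$ with
$1\le j<m/2$. This orbit is $A_1$-invariant, so by maximality of $A_1$ the
action of $A$ is the one on $j$-subsets.

Suppose that $j\ge2$. If $\sigma$ leaves invariant a set of between $2$ and
$m-2$ letters, then the $j$-subsets meet this set in at least three different
sizes, so $\sigma$ has at least three cycles. Otherwise $\sigma$ is an
$m$-cycle or an $(m-1)$-cycle on the letters, and $n\le2m<\binom m2$, again a
contradiction. So $A$ acts naturally.

\subsection{Sporadic Groups}\label{S:Spor}

Let $S$ be sporadic, but not a Mathieu group. The groups $\mathrm J_2$ and
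$\mathrm{HS}$ have $o(S)\le30$ and $\mu(S)=100$. All others have
$o(S)\le119$ and $\mu(S)\ge266$, see \cite{ATLAS} and \cite[Chapter 5]{W}. So
$2o(S)<\mu(S)$.

\subsection{Classical Groups}

\subsubsection{Element Orders in Classical Groups}

Let $q$ be a power of $p$. For $x\in\GL_N(\overline{\FFF}_p)$, let $\po(x)$
be the order of $x$ modulo scalars, and $E$ the multiset of eigenvalues of
$x$. We write $E^j$ for the multiset of their $j$-th powers.

\begin{Lemma}\label{L:Eigen}\quad
\begin{itemize}
\item[(a)] If $E^q=E$, then $\po(x)\le\pi_N(q)$.
\item[(b)] If $E^{-q}=E$, then $\po(x)\le(q+1)^{N-1}$.
\item[(c)] If $E^q=E=\nu E^{-1}$ for some $\nu\in\FFF_q^*$, then
$\po(x)\le z(q+1)^{\fl{N/2}}$. Here $z=1$ if $q$ and $N$ are even, and $z=2$
otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $x=su$ be the Jordan decomposition, so $\po(x)\le\po(s)\ord(u)$. If all
multiplicities in $E$ are at most $p^j$, then $u^{p^j}=1$.

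For (a) put $Q=q$, and for (b) put $Q=-q$. Let $a$ be the number of distinct
eigenvalues. Each multiplicity is at most $N-a+1\le p^{N-a}$, so
$\ord(u)\le q^{N-a}$. The map $\lambda\mapsto\lambda^Q$ permutes the distinct
eigenvalues, in cycles of lengths $a_1,\dots,a_t$ say. Put
$b_i=\abs{(Q^{a_i}-1)/(Q-1)}$. For $\lambda$ in the $i$-th cycle we have
$(\lambda^{b_i})^{Q-1}=1$, so $\lambda^{b_i}$ is constant along the cycle.
Hence
\[
\po(s)\le b_1\quad\text{if }t=1,\qquad
\po(s)\le\abs{Q-1}\,b_1\cdots b_t\quad\text{if }t\ge2 .
\]
For $Q=q$ this yields $\po(s)\le\pi_a(q)$. For $Q=-q$ we have
$b_i\le(q+1)^{a_i-1}$, so $\po(s)\le(q+1)^{a-1}$. Multiplying by $q^{N-a}$
gives (a) and (b).

For (c), divide $x$ by a square root of $\nu$. Then $E$ is invariant under
inversion and under $\phi\colon\lambda\mapsto\eta\lambda^q$, for a fixed sign
$\eta=\pm1$. Let $a$ be the number of distinct pairs
$\{\lambda,\lambda^{-1}\}$ of eigenvalues other than $\pm1$, and put
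$j=\fl{N/2}-a$. The map $\phi$ permutes these pairs, in cycles of lengths
$a_1,\dots,a_t$ say. Along the $i$-th cycle, the order of $\lambda^2$ is
constant and divides $q^{a_i}-1$ or $q^{a_i}+1$. Hence
$\ord(s^2)\le\prod(q^{a_i}+1)\le(q+1)^a$. So $\ord(s)\le2(q+1)^a$, and the
factor $2$ can be dropped if $p=2$.

An eigenvalue $\pm1$ has multiplicity at most $N-2a\le2j+1$, and any other
eigenvalue has multiplicity at most $j+1$. If $p$ is odd, both numbers are at
most $p^j$. If $p=2$, both are at most $2^j$ for even $N$, and at most
$2^{j+1}$ for odd $N$. Multiplying the bounds for $s$ and $u$ gives (c).
\end{proof}

Field automorphisms are dealt with as follows. Let $g$ be a semilinear
bijection whose field automorphism has order $e$ and fixed field
$\FFF_{q_0}$. Then $x=g^e$ is linear and commutes with $g$, so its
characteristic polynomial has coefficients in $\FFF_{q_0}$. If $\alpha$ is
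the image of $g$ modulo scalars, we obtain
\begin{equation}\label{E:semi}
E^{q_0}=E\qquad\text{and}\qquad\ord(\alpha)\le e\cdot\po(x).
\end{equation}

\begin{Lemma}\label{L:Ratio}
Let $q=q_0^e$ with $e\ge2$, let $d\ge2$, and put
$\rho=\pi_d(q)/\pi_d(q_0)$.
\begin{itemize}
\item[(a)] $\rho>2e$, unless $(d,q)$ is $(2,4)$, $(2,8)$, $(2,9)$, $(2,16)$
or $(3,4)$.
\item[(b)] $\rho\ge e$, unless $(d,q)=(2,4)$.
\item[(c)] $e(q_0+1)^r\le(q+1)^r$ for all $r\ge2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The number $\rho$ increases with $d$, since
$\pi_{d+1}(q)/\pi_d(q)>q\ge q_0+1\ge\pi_{d+1}(q_0)/\pi_d(q_0)$. For $d=2$ we
have $\rho=(q_0^e+1)/(q_0+1)$, which exceeds $2e$ unless $(q_0,e)$ is
$(2,2)$, $(3,2)$, $(4,2)$, $(2,3)$ or $(2,4)$. For these pairs, $\rho$ equals
$\frac53,\frac52,\frac{17}5,3,\frac{17}3$ if $d=2$, and
$3,7,13,\frac{73}7,39$ if $d=3$. For $d=q=4$ it equals $\frac{17}3$. This
gives (a) and (b). It also shows that $\rho^2\ge e$ for $d=2$, whence (c).
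\end{proof}

We use the description of the automorphisms in \cite[Theorem 2.1.4]{KL}. For
$S=\PSL_d(q)$, the group $\PgL_d(q)$ has index $1$ in $\Aut(S)$ if $d=2$, and
index $2$ if $d\ge3$. For $S=\PSU_d(q)$, all automorphisms come from
$\GU_d(q)\rtimes\Gal(\FFF_{q^2}/\FFF_p)$. For symplectic and orthogonal $S$,
the semilinear similarities induce a subgroup of index $\gamma$ in $\Aut(S)$.
Here $\gamma=2$ for $\Spl_4(q)$ with $q$ even, $\gamma=3$ for $\POm_8^+(q)$,
and $\gamma=1$ otherwise. As usual, an orthogonal group has dimension at
least $7$, and odd dimension only if $q$ is odd.

\begin{Proposition}\label{P:Ord}\quad
\begin{itemize}
\item[(a)] If $\alpha\in\PgL_d(q)$ has a field automorphism of order $e$, and
$q=q_0^e$, then $\ord(\alpha)\le e\,\pi_d(q_0)$. In particular
$\ord(\alpha)\le\pi_d(q)$, unless $(d,q)=(2,4)$.
\item[(b)] If $S$ is symplectic or orthogonal over $\FFF_q$, of dimension
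$2r$ or $2r+1$ with $r\ge2$, then $o(S)\le\gamma z(q+1)^r$, where
$z=\gcd(2,q-1)$.
\item[(c)] If $S=\PSU_d(q)$ with $d\ge3$, then $o(S)\le(q+1)^{d-1}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Combine \eqref{E:semi} with Lemmas~\ref{L:Eigen}(a)
and~\ref{L:Ratio}(b).

(b) Given an automorphism, some power $\alpha$ of it with exponent at most
$\gamma$ is induced by a semilinear similarity $g$. In the notation of
\eqref{E:semi}, $x$ is a similarity of a non-degenerate bilinear form. Its
multiplier $\nu$ is the norm of the multiplier of $g$, and so lies in
$\FFF_{q_0}$. As $x$ is conjugate to $\nu$ times its inverse transpose, we
have $E=\nu E^{-1}$. Lemmas~\ref{L:Eigen}(c) and~\ref{L:Ratio}(c) give
$\ord(\alpha)\le ez(q_0+1)^r\le z(q+1)^r$.

(c) Apply \eqref{E:semi} to $\alpha\in\Aut(S)$. Now $q^2=q_0^e$ and
$x\in\GU_d(q)$, so $E^{-q}=E$ as well.

If $e$ is odd, then $q_0=q_1^2$ with $q=q_1q_0^{(e-1)/2}$, so $E^{-q_1}=E$.
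Lemmas~\ref{L:Eigen}(b) and~\ref{L:Ratio}(c) give
$\ord(\alpha)\le e(q_1+1)^{d-1}\le(q+1)^{d-1}$.

If $e$ is even, then $q=q_0^{e/2}$, so $E^q=E$ and hence $E^{-1}=E$.
Lemma~\ref{L:Eigen}(c) gives $\ord(\alpha)\le2e(q_0+1)^{\fl{d/2}}$. For
$q\ge3$ we have $2e(q_0+1)\le(q+1)^2$, so
$\ord(\alpha)\le(q+1)^{\fl{d/2}+1}\le(q+1)^{d-1}$. For $q=2$ the same lemma
gives the bound $18$ if $d=4$, and $4\cdot3^{\fl{d/2}}\le3^{d-1}$ if $d\ge5$.
\end{proof}

\subsubsection{$S$ Symplectic, Orthogonal or Unitary}\label{S:Cl}

Table~\ref{Tb:Cl} compares these bounds with $\mu(S)$. In each row, the
quotient of the two bounds increases with $q$ and with the dimension (in the
fifth row, for $q$ of fixed parity). So $2o(S)<\mu(S)$ follows from the
smallest case, which is shown in the last column.

Apart from $\Spl_4(2)'\cong\alt_6$, $\Spl_6(2)$ and $\PSU_3(5)$, the table
omits eight groups. One of them is $\PSU_4(2)\cong\PSp_4(3)$. The atlas gives
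$2o(S)<\mu(S)$ for all eight:
{\small\[
\begin{array}{c|cccccc c}
S&\PSU_3(3)&\PSU_4(2)&\PSU_4(3)&\Spl_4(4)&\Spl_8(2)&\Omega_8^\pm(2)&\POm_8^+(3)\\\hline
o(S)\le&12&12&28&20&30&30&160\\
\mu(S)\ge&28&27&112&85&120&119&1080
\end{array}
\]}

\subsubsection{Projective Special Linear Groups}

\begin{Lemma}\label{L:PSL}
If $S=\PSL_d(q)$ is not small, then $A$ acts naturally.
\end{Lemma}

\begin{proof}
Put $\pi=\pi_d(q)$. By \eqref{E:basic} and Proposition~\ref{P:Ord}(a), we
have $n\le2\pi$ if $d=2$, and $n\le4\pi$ in general. For $(d,q)=(3,3)$,
$(3,4)$ and $(4,3)$, the atlas gives $o(S)=\pi$, so $n\le2\pi$ there too. By
Theorem~\ref{T:Index}(c) and duality, we may assume that $S_1$ fixes a
projective point.

Suppose that $A\not\le\PgL_d(q)$. Then $A_1$ contains an element which
interchanges points and hyperplanes, so $S_1$ also fixes a hyperplane. Each
$S$-orbit of point-hyperplane pairs has length at least $\pi_{d-1}(q)\pi$.
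This exceeds $4\pi$, except for $(d,q)=(3,3)$, where it exceeds $2\pi$. Both
contradict the bounds for $n$.

So $A\le\PgL_d(q)$, and $n\le2\ord(\sigma)\le2\pi$. Thus $S_1$ has index at
most $2$ in a point stabilizer $P$ of $S$, and $P\le N_A(S_1)=A_1$. Hence
$S_1=P$, and $A_1=N_A(P)$ is the stabilizer of a projective point.
\end{proof}

\begin{Lemma}\label{L:Nat}
If $\PSL_d(q)\le A\le\PgL_d(q)$ acts on the projective points, then
{\rm III(a)} or one of {\rm III(c)--(f)} holds.
\end{Lemma}

\begin{proof}
First let $\sigma$ be induced by $g\in\GL_d(q)$. If $g$ is irreducible, then
$\sigma$ acts as a multiplication on $\FFF_{q^d}^*/\FFF_q^*$, and its cycles
have equal lengths. So $n$ is even, which means that $q$ is odd and $d$ is
even. This is III(d).

Otherwise let $U$ be a proper non-zero invariant subspace, of dimension $u$.
The two cycles are the set of points of $U$ and its complement, so $U$ is the
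only such subspace. Hence the characteristic polynomial of $g$ is the square
of an irreducible polynomial. So $d=2u$, and the $p$-part of $\ord(g)$ is at
most $p$. The long cycle has length $q^u\pi_u(q)$, whence $q^u=p$. This is
III(c).

Now let $\sigma$ have a field automorphism of order $e\ge2$. Then $e$ divides
$\ord(\sigma)$, and $\pi_d(q)/2\le\ord(\sigma)\le e\,\pi_d(q_0)$. By
Lemma~\ref{L:Ratio}(a) there are five cases. We apply \eqref{E:lcm} in each.
\begin{itemize}
\item $(d,q)=(2,4)$. Here $n=5$, and III(a) holds.
\item $(d,q)=(2,8)$. The order of $\sigma$ is $3$, $6$ or $9$, so $k=3$. Then
$\sigma^3$ is an involution in $\PGL_2(8)$ with three fixed points, which is
impossible.
\item $(d,q)=(2,9)$. The order is even and at most $8$, so it is $8$ and
$k=2$. As $\PsL_2(9)\cong\sym_6$ has no element of order $8$, we get
$\langle S,\sigma\rangle=\M{10}$. This is III(e).
\item $(d,q)=(2,16)$. The order is at most $12$, but $\lcm(k,17-k)\ge16$.
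\item $(d,q)=(3,4)$. The order is at most $14$, so $k=7$. The group
$A/S\le\sym_3$ has even order, so $A$ contains a conjugate of $\PsL_3(4)$.
This is III(f).\qedhere
\end{itemize}
\end{proof}

\subsection{Exceptional Groups of Lie Type}\label{S:Ex}

Let $S$ be exceptional over $\FFF_q$, where $q=p^f$, and let $r$ be the rank
of the ambient algebraic group. A $p'$-element of $S$ lies in a maximal
torus. So its order is at most $(q+1)^r$, and at most $(\sqrt q+1)^r$ for the
Suzuki and Ree groups \cite[Section 3.3]{C}. If $S$ embeds in
$\PGL_N(\overline{\FFF}_p)$, then a $p$-element has order at most $P_N$, the
least power of $p$ which is $\ge N$. By \cite[Proposition 5.4.13]{KL}, we can
take $N=4,7,26,7,8,26,27,27,56,248$ in the rows of Table~\ref{Tb:Ex}.
Multiplying the two bounds by $\abs{\Out(S)}$ gives the bound for $o(S)$ in
that table.

In each row $2o(S)<\mu(S)$. This is immediate for the first three rows. In
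the others it follows from $fP_N\le Nq$, except for $G_2(5)$, ${}^3D_4(3)$
and $E_6(2)$. There the table gives $3600<3750$, $13824<19683$ and
$93312<98304$.

Apart from $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$, the table
omits six groups. The atlas gives $o(S)=15$ and $\mu(S)=65$ for
${}^2B_2(8)$. It gives $o(S)\le41$ and $\mu(S)\ge351$ for ${}^2B_2(32)$,
$G_2(3)$, $G_2(4)$, ${}^3D_4(2)$ and ${}^2F_4(2)'$.

\subsection{Proof of Part III of Theorem \ref{T:Main}}\label{S:ProofIII}

By the classification of the finite simple groups,
Sections~\ref{S:Spor}, \ref{S:Cl} and~\ref{S:Ex} prove
Theorem~\ref{T:Bound}. So \eqref{E:basic} shows that $S$ is small,
alternating or $\PSL_d(q)$. By Lemma~\ref{L:Small}, Section~\ref{S:Alt} and
Lemma~\ref{L:PSL}, either one of III(b), III(g)--(j) holds, or $A$ acts
naturally. A natural action is III(a) or is covered by Lemma~\ref{L:Nat}.
This completes the proof of Theorem~\ref{T:Main}.\qed

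\clearpage
\subsection{Tables}

\begin{table}[h!]
\caption{Classical Groups}\label{Tb:Cl}
{\footnotesize\renewcommand{\arraystretch}{1.45}\[
\begin{array}{|l|l|c|c|c|}
\hline
S&\text{range}&o(S)\le&\mu(S)\ge&2o<\mu\\\hline
\PSp_4(q)&q\ge5&2(q+1)^2&(q+1)(q^2+1)&144<156\\
\PSp_{2r}(q),\ \Omega_{2r+1}(q)&r\ge3,\ q\ge3&2(q+1)^r&q^r\pi_r(q)&256<351\\
\Spl_{2r}(2),\ \Omega^\pm_{2r}(2)&r\ge5&3^r&(2^r+1)(2^{r-1}-1)&486<495\\
\POm^\pm_{2r}(q)\ne\POm_8^+(q)&r\ge4,\ q\ge3&2(q+1)^r&(q^r+1)\pi_{r-1}(q)&1024<1066\\
\POm_8^+(q)&q\ge4&3z(q+1)^4&(q^4+1)\pi_3(q)&3750<5397\\
&&&&15552<19406\\
\PSU_3(q)&q\ge4,\ q\ne5&(q+1)^2&q^3+1&50<65\\
\PSU_4(q)&q\ge4&(q+1)^3&(q+1)(q^3+1)&250<325\\
\PSU_d(q)&d\ge5&(q+1)^{d-1}&\frac{(q^d+1)(q^{d-1}-1)}{q^2-1}&162<165\\\hline
\end{array}
\]}
\end{table}

\begin{table}[h!]
\caption{Exceptional Groups}\label{Tb:Ex}
{\small\renewcommand{\arraystretch}{1.2}\[
\begin{array}{|l|l|c|c|}
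\hline
S&\text{range}&o(S)\le&\mu(S)\ge\\\hline
{}^2B_2(q)&q\ge128&4f(\sqrt q+1)^2&q^2\\
{}^2G_2(q)&q\ge27&9f(\sqrt q+1)^2&q^3\\
{}^2F_4(q)&q\ge8&32f(\sqrt q+1)^4&q^{10}\\
G_2(q)&q\ge5&2fP_7(q+1)^2&q^4(q+1)\\
{}^3D_4(q)&q\ge3&3fP_8(q+1)^4&q^9\\
F_4(q)&&2fP_{26}(q+1)^4&q^{15}\\
E_6(q)&&2\gcd(3,q-1)fP_{27}(q+1)^6&q^{15}(q+1)\\
{}^2E_6(q)&&6fP_{27}(q+1)^6&q^{21}\\
E_7(q)&&2fP_{56}(q+1)^7&q^{27}\\
E_8(q)&&fP_{248}(q+1)^8&q^{57}\\\hline
\end{array}
\]}
\end{table}

\begin{table}[h!]
\caption{Small Groups}\label{Tb:Small}
{\small\[
\begin{array}{|l|c|c|l|l|}
\hline
S&o(S)&n&\text{element orders of }A&k\\\hline
\alt_5&6&10&\le6&5\\
\alt_6&10&15&\le6&\text{none}\\
\alt_7&12&15&\le7&\text{none}\\
&&21&\le12&\text{none}\\
\alt_8&15&28&\le12,\ 15&\text{none}\\
\PSL_2(7)&8&\text{none}&&\\
\PSL_2(11)&12&11&\le6,\ 11&\text{none}\\
\Spl_6(2)&15&28&\le12,\ 15&\text{none}\\
\PSU_3(5)&30&50&\le20&\text{none}\\
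\M{11}&11&11&\le6,\ 8,\ 11&\text{none}\\
&&12&\le6,\ 8,\ 11&1,4,6\\
\M{12}&12&12&\le6,\ 8,\ 10,\ 11\quad(A=S)&1,2,4,6\\
\M{22}&14&22&\le14&11\\
\M{23}&23&23&\le15,\ 23&\text{none}\\
\M{24}&23&24&\le15,\ 21,\ 23&1,3,12\\\hline
\end{array}
\]}
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{Baer} R.~Baer, \emph{Polarities in finite projective planes}, Bull.
Amer. Math. Soc. 52 (1946), 77--93.

\bibitem{CK} P.~J.~Cameron, W.~M.~Kantor, \emph{$2$-transitive and antiflag
transitive collineation groups of finite projective spaces}, J. Algebra 60
(1979), 384--422.

\bibitem{C} R.~W.~Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker,
R.~A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \emph{Permutation Groups}, Springer,
1996.

\bibitem{Feit} W.~Feit, \emph{Some consequences of the classification of
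finite simple groups}, Proc. Sympos. Pure Math. 37 (1980), 175--181.

\bibitem{GMPS1} S.~Guest, J.~Morris, C.~E.~Praeger, P.~Spiga, \emph{On the
maximum orders of elements of finite almost simple groups and primitive
permutation groups}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1301.5166.

\bibitem{GMPS2} S.~Guest, J.~Morris, C.~E.~Praeger, P.~Spiga, \emph{Affine
transformations of finite vector spaces with large orders or few cycles}, J.
Pure Appl. Algebra 219 (2015); arXiv:1306.1368.

\bibitem{GMPS3} S.~Guest, J.~Morris, C.~E.~Praeger, P.~Spiga, \emph{Finite
primitive permutation groups containing a permutation having at most four
cycles}, J. Algebra 454 (2016); arXiv:1307.6881.

\bibitem{H} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{K} W.~M.~Kantor, \emph{Linear groups containing a Singer cycle}, J.
Algebra 62 (1980), 232--234.

\bibitem{KL} P.~Kleidman, M.~W.~Liebeck, \emph{The Subgroup Structure of the
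Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Lev} A.~Lev, \emph{On large subgroups of finite groups}, J. Algebra
152 (1992), 434--438.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, \emph{On the
O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral.
Math. Soc. Ser. A 44 (1988), 389--396.

\bibitem{McL} J.~McLaughlin, \emph{Some subgroups of $\SL_n(\FFF_2)$},
Illinois J. Math. 13 (1969), 108--115.

\bibitem{M} P.~M\"uller, \emph{Permutation groups with a cyclic two-orbits
subgroup and monodromy groups of Siegel functions}, arXiv:math/0110060.
Published, with ``Laurent polynomials'' in place of ``Siegel functions'', in
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 369--438.

\bibitem{Sims} C.~C.~Sims, \emph{Computational methods in the study of
permutation groups}, in: Computational Problems in Abstract Algebra,
Pergamon, 1970, 169--183.

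\bibitem{TZ} P.~H.~Tiep, A.~E.~Zalesskii, \emph{Minimal characters of the
finite classical groups}, Comm. Algebra 24 (1996), 2093--2167.

\bibitem{W} R.~A.~Wilson, \emph{The Finite Simple Groups}, Springer, 2009.

\end{thebibliography}
\end{document}
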